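\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sG}{\mathsf G}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\bP}{\mathbf P}
\newcommand{\rn}{\varrho_{\mathrm n}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The Iordanskii force for the linearized Gross--Pitaevskii equation]{The Iordanskii force for the Gross--Pitaevskii equation linearized around a vortex line}
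\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iordanskii predicted in 1965 that phonons drifting past a quantized vortex exert a transverse force equal to the circulation times their momentum density. The prediction has been disputed because the scattering amplitude is singular in the forward direction. We prove it for the Gross--Pitaevskii equation linearized around the vortex line of degree one. At every frequency and angle of incidence, we show that the momentum lost by a wave packet, integrated over the impact parameter, is given by an absolutely convergent series in the phase shifts. We then determine the phase shifts at low frequency, uniformly in the angular momentum. For a ballistic phonon gas of temperature $T$ and normal density $\rn$, the transverse friction coefficient is $\kappa\rn\big(1-\frac{22\pi^4}{147}T^2+o(T^2)\big)$, where $\kappa$ is the circulation.
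\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the scattering of sound by a vortex for the Gross--Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0,\qquad (x,z)\in\R^2\times\R .
\end{equation}
The vortex line of degree one is the stationary solution $V=\rho(r)e^{i\theta}$, where $(r,\theta)$ are the polar coordinates of $x$. In these units $\hbar=1$, the particles have mass $\frac12$, the speed of sound is $\sqrt2$, and the circulation of $V$ is $\kappa=4\pi$.

Suppose that a gas of phonons of temperature $T$ and normal density $\rn$ drifts across the line with a small velocity $\bv$. Iordanskii \cite{Ior} predicted that, besides a drag, it exerts the transverse force
\begin{equation}\label{eq:Ior}
\kappa\rn\,\bv\times\hat z
\end{equation}
per unit length. The existence of this force has been debated for decades. The flow around the vortex decays only like $1/r$, so the phase shifts do not vanish at large angular momentum and the scattering amplitude has a pole in the forward direction. Depending on how this singularity is treated, one finds \eqref{eq:Ior} \cite{So97,Sto,FF}, no force at all \cite{DAN}, or a force smaller by a factor $T^2$ whose coefficient depends on the regularization \cite{WT}. These computations are formal: they rely on the Born approximation or on a hydrodynamic model of the vortex.

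We solve this scattering problem for the exact linearization of \eqref{eq:GP}. Working with solutions of finite energy removes the need for a regularization. The outcome is that \eqref{eq:Ior} is the correct leading term as $T\to0$. It is not exact, and we compute the first correction.

\subsection{The linearized operator around the vortex line}
The profile $\rho$ is the increasing solution of
\[
\rho''+\frac{\rho'}{r}-\frac{\rho}{r^2}+(1-\rho^2)\rho=0,\qquad \rho(0)=0,\quad\rho(\infty)=1 .
\]
Set $\eta=1-\rho^2$ and $q=r^{-2}-\eta$. By \cite{HH,CEQ} (see also \cite[Lemma 3.1]{CGP}), $V$ is smooth, $\rho'>0$ on $[0,\infty)$, and
\begin{equation}\label{eq:profile}
|q|\lesssim r^{-2}\jr^{-2},\qquad |\partial_r^j\eta|\lesssim_j\jr^{-2-j}.
\end{equation}
Interpolating between $q$ and $q''$ gives $q'=O(r^{-4})$ at infinity. In particular $r^3\rho\rho'\to1$.

Fix an axial wave number $\xi\in\R$; the planar problem is the case $\xi=0$. Write
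\[
\Psi=V+w,\qquad w=\frac{e^{i\theta}}{\sqrt2}\Big((u+v)e^{i\xi z}+\overline{(u-v)e^{i\xi z}}\Big).
\]
To first order, $U=(u,v)(t,x)\in\mathbb C^2$ solves
\begin{equation}\label{eq:lin}
i\sigma_1\partial_tU=(\cB+\xi^2)U,\qquad \cB=-\Delta-\frac{2i}{r^2}\sigma_1\partial_\theta+q+2\rho^2E ,
\end{equation}
where $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $E=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. If $\sG=e^{i\theta\sigma_1}$, then $\sG\cB\sG^{-1}$ is $-\Delta$ plus a smooth bounded Hermitian potential. Thus $\cB$ is self-adjoint on $\cD=\sG^{-1}H^2(\R^2)$. The momentum $\int\operatorname{Im}(\bar w\nabla_xw)\,dx$ of the perturbation, averaged over the phase $\xi z$, is
\[
\bP(U)=\langle\sigma_1\sG U,-i\nabla\sG U\rangle_{L^2(\R^2)} .
\]

For $\bk=(k_1,k_2)=k(\cos\varphi,\sin\varphi)$ with $k>0$, define
\[
p=\sqrt{k^2+\xi^2},\qquad \omega=p\sqrt{2+p^2},\qquad \alpha=\frac{\omega}{1+p^2},\qquad \be=(\sin\tau,\cos\tau),
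\]
where $\tau\in(0,\frac\pi4)$ and $\tan2\tau=\omega$. Then $\alpha=\sin2\tau\in(0,1)$, and the group velocity across the line is $v_g=\partial_k\omega=2k/\alpha$. The number $\alpha$ plays the role of an Aharonov--Bohm flux.

A \emph{packet} is a function $a=\sum_ma_m(k)e^{im\varphi}\in L^2(\R^2)$ with compact support in $\R^2\setminus\{0\}$. The corresponding free wave is
\[
U_a^0(t,x)=\frac1{2\pi}\int_{\R^2}e^{i\bk\cdot x-i\omega t}\,\alpha^{-1/2}a(\bk)\,\be\,d\bk .
\]
With this normalization $|a|^2$ is the density of phonons in $\bk$, and $\langle U^0_a,\sigma_1U^0_b\rangle=\langle a,b\rangle$.

By Lemma \ref{lem:phase} below, for each $m\in\Z$ and $k>0$ equation \eqref{eq:lin} has a solution $e^{im\theta-i\omega t}U_m(r)$, with $U_m$ real and bounded, such that
\begin{equation}\label{eq:asym}
U_m(r)=\sqrt{\frac{2}{\pi kr}}\Big(\cos\big(kr-\tfrac{\pi|m|}2-\tfrac\pi4+\delta_m\big)\be+O(r^{-1})\Big),\qquad r\to\infty .
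\end{equation}
The \emph{phase shift} $\delta_m=\delta_m(k,\xi)$ is unique modulo $\pi$. Let $S$ be the unitary operator that multiplies $a_m(k)$ by $e^{2i\delta_m}$, and set
\begin{equation}\label{eq:sigma}
d_m=\delta_m-\delta_{m+1},\qquad \sigma_\parallel=\frac2k\sum_{m\in\Z}\sin^2d_m,\qquad \sigma_\perp=\frac1k\sum_{m\in\Z}\sin2d_m .
\end{equation}
The series for $\sigma_\perp$ is Cleary's formula \cite{Cle}, whose validity for a vortex was contested in \cite{WT}.

\subsection{Main results}
The first theorem justifies \eqref{eq:sigma} at all frequencies.

\begin{theorem}\label{thm:scat}
Let $\xi\in\R$.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that $|\sin d_m|\le C(1+m^2)^{-1}$ for all $m,k,\xi$. In particular, the series \eqref{eq:sigma} converge absolutely.
\item[(ii)] For each packet $a$, equation \eqref{eq:lin} has a unique solution $U_a\in C^1(\R;L^2)\cap C_b(\R;\cD)$ with $\|U_a(t)-U_a^0(t)\|_{L^2}\to0$ as $t\to-\infty$. It satisfies $\|U_a(t)-U^0_{Sa}(t)\|_{L^2}\to0$ as $t\to+\infty$. The momentum that it loses to the vortex is
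\[
\Pi(a):=\lim_{t\to-\infty}\bP(U_a(t))-\lim_{t\to+\infty}\bP(U_a(t))=\int\bk\,\big(|a|^2-|Sa|^2\big)\,d\bk .
\]
\item[(iii)] Let $a$ be supported in $\{k_1>0\}$, and let $a^\ell=e^{-i\ell k_2}a$ be the packet translated by $\ell$ along the $x_2$-axis. Then $\ell\mapsto\Pi(a^\ell)$ is integrable, and
\begin{equation}\label{eq:impact}
\int_\R\Pi(a^\ell)\,d\ell=\int\big(\sigma_\parallel\,\bk+\sigma_\perp\,\bk\times\hat z\big)\,|a(\bk)|^2\,\frac{k}{k_1}\,d\bk .
\end{equation}
\end{enumerate}
\end{theorem}

The factor $k/k_1$ appears because the translation changes the impact parameter by $\ell k_1/k$. Thus $\sigma_\parallel\bk+\sigma_\perp\bk\times\hat z$ is the impulse per phonon, integrated over the impact parameter.

\begin{theorem}\label{thm:low}
Let $s=k^2/p^2$. As $p\to0$, uniformly in the region $k\ge p^2$ and in $m$, we have modulo $\pi$
\begin{gather*}
\delta_0=O(p^2\log^2p),\qquad \delta_{\pm1}=\mp\frac{\pi\alpha}2\Big(1-\frac s2\Big)+o(p),\\
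\delta_m=-\frac{\pi\alpha}2\sgn m+O\Big(\frac{p^2}{|m|}\Big)\quad\text{for }|m|\ge2 .
\end{gather*}
In the same region,
\begin{align}
v_g\sigma_\perp&=\kappa\Big(1-\frac{\pi^2\alpha^2}{6}\big(1-\tfrac32s+\tfrac34s^2\big)+o(p^2)\Big),\label{eq:perp}\\
v_g\sigma_\parallel&=\kappa\Big(\frac{\pi\alpha}{2}\big(1-s+\tfrac12s^2\big)+o(p)\Big).\label{eq:par}
\end{align}
\end{theorem}

Now consider a homogeneous incident gas with occupation numbers $n(\bk,\xi)$. As usual in kinetic theory, the force per unit length is the flux of phonons times their impulse:
\[
\mathbf F=\int_{\R^3}v_g\big(\sigma_\parallel\,\bk+\sigma_\perp\,\bk\times\hat z\big)\,n\,\frac{d\bk\,d\xi}{(2\pi)^3}.
\]
Let $n_T(\omega)=(e^{\omega/T}-1)^{-1}$. To first order in a drift velocity $\bv\perp\hat z$, the thermal distribution is $n=n_T(\omega)-n_T'(\omega)\,\bk\cdot\bv$. Averaging over $\varphi$ gives $\mathbf F=D_\parallel\bv+D_\perp\bv\times\hat z$, where
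\[
D_\parallel=\int v_g\sigma_\parallel\,d\mu_T,\qquad D_\perp=\int v_g\sigma_\perp\,d\mu_T,\qquad d\mu_T=-\frac{k^2}{2}\,n_T'(\omega)\,\frac{d\bk\,d\xi}{(2\pi)^3}.
\]
Landau's normal density is $\rn=\mu_T(\R^3)$.

\begin{theorem}\label{thm:force}
As $T\to0$, with $\zeta$ the Riemann zeta function,
\[
D_\perp=\kappa\rn\Big(1-\frac{22\pi^4}{147}\,T^2+o(T^2)\Big),\qquad
D_\parallel=\kappa\rn\Big(\frac{19\pi\zeta(5)}{14\,\zeta(4)}\,T+o(T)\Big).
\]
\end{theorem}

\begin{remark}
Proposition \ref{prop:born} gives $\delta_m\to\mp\pi\alpha/2$ modulo $\pi$ as $m\to\pm\infty$. The identity $\sin2(x-y)=\sin2x-\sin2y+4\sin x\sin y\sin(x-y)$ then yields
\[
k\sigma_\perp=2\sin\pi\alpha+4\sum_m\sin\delta_m\sin\delta_{m+1}\sin d_m .
\]
The last sum is the expression adopted by Wexler and Thouless \cite{WT}. By Theorem \ref{thm:scat}, the momentum transfer also contains the boundary term $2\sin\pi\alpha$. This term produces \eqref{eq:Ior}.
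\end{remark}

\begin{remark}
At normal incidence, \eqref{eq:perp} reads $k\sigma_\perp=2\pi\alpha-\frac1{12}\pi^3\alpha^3+o(\alpha^3)$. The cubic coefficient differs from the Aharonov--Bohm value $-\frac43\pi^3$. It also differs from the value $-\frac13\pi^3$ obtained recently in \cite{FCGM} for the acoustic metric of a fixed vortex; the Gross--Pitaevskii case was left open there. The latter difference comes from the term $s/2$ in $\delta_{\pm1}$, which is due to the oscillation of the core.
\end{remark}

\begin{remark}
Our results concern the linearized equation and a collisionless gas. We do not treat the nonlinear motion of the vortex. Nor do we treat the hydrodynamic regime, where the phonons equilibrate with each other near the vortex, as is assumed in the argument of \cite{TAN}.
\end{remark}

The proof has three main steps.
\begin{enumerate}
\item Each angular mode is a system with one oscillatory (open) and one exponential (closed) channel. For $|m|\ge2$, a virial identity bounds $U_m$ in weighted norms. For large $|m|$ this bound is uniform in the frequency. Comparing $U_m$ with a Bessel function gives $\delta_m$, and comparing it with the neighboring mode gives $d_m$.
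\item The modes $m=0$ and $m=\pm1$ are resonant at zero frequency, owing to the phase and translation symmetries. For $m=\pm1$, Green's identity against the translation mode determines how far the wave displaces the core, and hence the phase shift.
\item We superpose the $U_m$ to construct $U_a$. Positivity of the energy gives bounds that are uniform in $m$. Formula \eqref{eq:impact} then follows from Plancherel's theorem and the summability of $\sin d_m$.
\end{enumerate}

\subsection{References}
Phonon scattering by a vortex was first computed in \cite{Pit,Fet,Ior}, and the Aharonov--Bohm interpretation of the transverse force is due to Sonin \cite{So75,So97}. See \cite{DAN,TAN,WT} for the objections and \cite{Sto} for a discussion. The leading terms in Theorems \ref{thm:low} and \ref{thm:force} were predicted formally in this literature. The closest work is that of Flaig and Fischer \cite{FF}, who obtained the first-order phase shifts at normal incidence by matched asymptotics for a classical vortex. The use of finite beams to avoid the forward singularity is due to Shelankov \cite{She}; see \cite{KR} for the exactly solvable flux line. Defining cross sections by averaging over translations follows \cite{ES}. For scalar operators, the relation between $\sin d_m$ and the force is classical; see \cite{TT}.

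On the mathematical side, positivity and nondegeneracy of $\cB$ are known \cite{Mir,dPFK}. For $m=0$ and $\xi=0$, the generalized eigenfunctions and the distorted Fourier transform were constructed in \cite{CGP,LSS}. We connect solutions from $0$ and $\infty$ as in those works, and our bound on $\delta_0$ extends one in \cite{CGP} to $\xi\ne0$. We are not aware of an earlier proof of Theorem \ref{thm:scat} or of \eqref{eq:Ior}, or of an earlier computation of the correction in Theorem \ref{thm:force}.

\subsection{Organization of the paper}
Section \ref{sec:spec} defines the phase shifts. Sections \ref{sec:nonres} and \ref{sec:res} estimate them for $|m|\ge2$ and $|m|\le1$, respectively. Theorem \ref{thm:scat} is proved in Section \ref{sec:scat}, and Theorems \ref{thm:low} and \ref{thm:force} in Section \ref{sec:force}. Appendix \ref{sec:app} contains an elementary bound on $\rho$.

\subsection{Notation and conventions}
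Unless stated otherwise, the constants in $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of $m,k,\xi$. The remainder in \eqref{eq:asym} is an exception. We write $\jr=\sqrt{1+r^2}$ and $\Delta_r=\partial_r^2+r^{-1}\partial_r$. For radial functions, $\|\cdot\|$ is the norm of $L^2(r\,dr)$. The Wronskian of two scalar or vector functions is $W(U,\tilde U)=r(U\cdot\tilde U'-U'\cdot\tilde U)$, so that
\[
W(U,\tilde U)'=r(U\cdot\Delta_r\tilde U-\tilde U\cdot\Delta_rU).
\]
We use the standard asymptotics of the Bessel functions $J_\nu,Y_\nu$, and the Weber--Schafheitlin integral \cite[\S13.41]{Wat}
\begin{equation}\label{eq:WS}
\int_0^\infty\frac{J_\nu(t)^2}{t^4}\,dt=\frac{2}{3\pi(\nu^2-\frac14)(\nu^2-\frac94)},\qquad \nu>\frac32 .
\end{equation}

\section{Spectral properties of the linearized operator}\label{sec:spec}
In this section we separate variables and define the phase shifts. The function $e^{im\theta-i\omega t}U(r)$ solves \eqref{eq:lin} if and only if $\cH_mU=0$, where
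\[
\cH_m=\cB_m+\xi^2-\omega\sigma_1,\qquad \cB_m=-\Delta_r+\frac{m^2+2m\sigma_1}{r^2}+q+2\rho^2E .
\]
Call a solution \emph{regular} if it is bounded near $r=0$. In the eigenbasis of $\sigma_1$, the operator $\cH_m$ is a bounded perturbation of $-\Delta_r+r^{-2}\operatorname{diag}((m+1)^2,(m-1)^2)$. Hence the real regular solutions form a two-dimensional space $\cR$, which depends continuously on $(\omega,\xi)\in\R^2$ in $C([0,R])$ for each $R$. For $U\in\cR$ the function $\sG e^{im\theta}U$ is smooth. In particular $U=O(r^j)$ and $U'=O(r^{j-1})$ at the origin, where $j=\big||m|-1\big|$, and $U'=O(r)$ if $j=0$.

\subsection{Positivity}
The next lemma is known \cite{Mir,dPFK}; we recall the proof.

\begin{lemma}\label{lem:pos}
We have $\cB\ge0$, and $\cB_m\ge(|m|-1)^2r^{-2}$ for $m\neq0$. For $m=\pm1$, the solutions of $\cB_mU=0$ with $|U|\lesssim\jr^{-1}$ are the multiples of the translation mode $\Theta=(\rho',-m\rho/r)$.
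\end{lemma}

\begin{proof}
Let $L=-\Delta_r+q$. Since $L\rho=0$ and $\rho>0$, we have $\cB_0=L+2\rho^2E\ge0$. The equation for $\rho$ also gives
\[
(L+r^{-2}+2\rho^2)\rho'=2r^{-3}\rho,\qquad (L+r^{-2})(\rho/r)=2r^{-2}\rho' .
\]
Hence $\cB_1\Theta=0$. For $U=(\rho'\phi,-\rho\psi/r)\in C_c^\infty(0,\infty)$, integration by parts gives
\begin{equation}\label{eq:gs}
\langle\cB_1U,U\rangle=\int_0^\infty\Big(\rho'^2\phi'^2+\frac{\rho^2}{r^2}\psi'^2+\frac{2\rho\rho'}{r^3}(\phi-\psi)^2\Big)r\,dr .
\end{equation}
Such functions are dense in the form domain, so $\cB_1\ge0$. For $m\ge1$,
\[
r^2(\cB_m-\cB_1)=m^2-1+2(m-1)\sigma_1\ge(m-1)^2 .
\]
Negative $m$ are obtained by conjugating with $\operatorname{diag}(1,-1)$.

Finally, let $\cB_1U=0$ with $|U|\lesssim\jr^{-1}$, and let $\chi_R$ be a cutoff at radius $R$. Then $\langle\cB_1\chi_RU,\chi_RU\rangle=\|\chi_R'U\|^2\to0$ as $R\to\infty$. By \eqref{eq:gs} and Fatou's lemma, $\phi$ and $\psi$ equal the same constant.
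\end{proof}

\subsection{The open and closed channels}
The matrix $2E+\xi^2-\omega\sigma_1$ has the eigenvalue $-k^2$ on $\be$, and the eigenvalue $K^2=2+p^2+\xi^2$ on $\be^\perp=(\cos\tau,-\sin\tau)$. In this basis, $\sigma_1$ has diagonal entries $\alpha,-\alpha$ and off-diagonal entries $\cos2\tau$. Writing $U=f\be+g\be^\perp$, the equation $\cH_mU=0$ becomes
\begin{align}
\Delta_rf+\Big(k^2-\frac{\nu_m^2}{r^2}\Big)f&=F:=(1+2\sin^2\tau)\,qf+b_mg,\label{eq:f}\\
-\Delta_rg+c_mg&=-b_mf,\label{eq:g}
\end{align}
where
\begin{gather*}
\nu_m^2=m^2+2m\alpha-2\sin^2\tau,\qquad b_m=\frac{2m\cos2\tau}{r^2}-\alpha\eta,\\
c_m=\frac{m^2-2m\alpha+1}{r^2}+3\rho^2-1+2\eta\sin^2\tau+p^2+\xi^2 .
\end{gather*}
Note that $\alpha,\sin\tau\lesssim p$. Moreover $|b_m|\lesssim|m|r^{-2}$ for $m\ne0$, and $|b_0|\lesssim p\jr^{-2}$. By Lemma \ref{lem:app} there is a constant $c_*>0$ such that
\begin{equation}\label{eq:cm}
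c_m\ge\frac{m^2}{3r^2}+c_*(1+r^{-2})\qquad\text{if }|m|\ge3\text{ or }\alpha\le\tfrac14 .
\end{equation}

\subsection{Connecting the solutions from $0$ and $\infty$}
Suppose that
\[
U_j=\sqrt{2/(\pi kr)}\,\big(\cos(kr+\phi_j)\be+o(1)\big),\qquad j=1,2,
\]
and that these asymptotics may be differentiated once. Then
\begin{equation}\label{eq:wr}
\lim_{r\to\infty}W(U_1,U_2)=\frac2\pi\sin(\phi_1-\phi_2).
\end{equation}

\begin{lemma}\label{lem:phase}
For all $m,k,\xi$ there is $U_m\in\cR$ satisfying \eqref{eq:asym} and its once differentiated form, and $\delta_m$ is unique modulo $\pi$. There is a relatively closed set $\cZ_m\subset(0,\infty)\times\R$, containing at most countably many $k$ for each $\xi$, outside of which $e^{2i\delta_m}$ and $e^{i\delta_m}U_m$ are continuous in $(k,\xi)$ and the remainder in \eqref{eq:asym} is locally uniform.
\end{lemma}

\begin{proof}
In the basis $\be,\be^\perp$, the function $Y=\sqrt r\,U$ solves $Y''=(\operatorname{diag}(-k^2,K^2)+O(r^{-2}))Y$. The usual contraction argument at infinity \cite[Ch.~3, \S8]{CL} gives three solutions with
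\[
Y=\cos(kr)\,\be+O(r^{-1}),\qquad Y=\sin(kr)\,\be+O(r^{-1}),\qquad Y=e^{-Kr}(\be^\perp+O(r^{-1})).
\]
The asymptotics may be differentiated, and the construction is locally uniform and continuous in $(k,\xi)$. Let $\mathcal S$ be the span of the corresponding $U$, and let $\Phi$ be the decaying one.

The Wronskian is a nondegenerate alternating form on the four-dimensional space of solutions. It vanishes on $\cR\times\cR$, and $\mathcal S=\{U:W(U,\Phi)=0\}$. If $\Phi\notin\cR$, then $\cR\cap\mathcal S$ is a line that does not contain $\Phi$. If $\Phi\in\cR$, then $\cR\subset\mathcal S$. In both cases $\cR\cap\mathcal S$ contains a solution with a nonzero oscillatory part, which we normalize to get $U_m$. Uniqueness of $\delta_m$ follows from \eqref{eq:wr}.

Let $\cZ_m$ be the closed set where $\Phi\in\cR$. Outside of it the line $\cR\cap\mathcal S$ varies continuously, which gives the continuity statements. Now fix $\xi$. On $\cZ_m$ we have $(\cB_m+\xi^2)\Phi=\omega\sigma_1\Phi$ with $\Phi\in L^2(r\,dr)$. By Lemma \ref{lem:pos} we can normalize $\langle\Phi,\sigma_1\Phi\rangle=1$. Eigenfunctions $\Phi,\tilde\Phi$ with different $\omega$ are $\sigma_1$-orthogonal, so
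\[
\|\Phi-\tilde\Phi\|^2\ge\langle\Phi-\tilde\Phi,\sigma_1(\Phi-\tilde\Phi)\rangle=2 .
\]
Since $L^2$ is separable, there are at most countably many.
\end{proof}

\section{The phase shifts in the non-resonant modes}\label{sec:nonres}
In this section $|m|\ge2$ and $U=U_m=f\be+g\be^\perp$. We first bound $U$, and then derive two identities for $\delta_m$.

\subsection{A weighted estimate}

\begin{prop}\label{prop:apriori}
There are $M\ge3$ and $p_0>0$ such that, if $|m|\ge M$, or if $|m|\ge2$ and $p\le p_0$, then
\[
|m|\,\|r^{-3/2}f\|+m^2\|r^{-3/2}g\|+|m|\,\|r^{-1/2}g'\|+\|r^{1/2}g\|\lesssim\sqrt k .
\]
\end{prop}

\begin{proof}
We take $p_0$ so small that \eqref{eq:cm} holds. The number $X=\|r^{-3/2}f\|$ is finite, since $f$ is bounded and $O(r)$ at the origin. Multiply \eqref{eq:g} by $r^{\pm1}g$ and integrate. The boundary terms vanish, because $g=O(r)$ and $g'=O(1)$ at zero, and $g,g'=O(r^{-3/2})$ at infinity. We get
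\[
\int r^{\pm1}\Big(g'^2+\Big(c_m-\frac1{2r^2}\Big)g^2\Big)r\,dr=-\int r^{\pm1}b_mfg\,r\,dr .
\]
Since $c_m-\frac12r^{-2}\gtrsim1+m^2r^{-2}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:closed}
\|r^{-1/2}g'\|+|m|\,\|r^{-3/2}g\|+\|r^{-1/2}g\|\lesssim X,\qquad\|r^{1/2}g\|\lesssim|m|X .
\end{equation}
It remains to prove that $m^2X^2\lesssim k$.

The function $Y=\sqrt r\,U$ solves $Y''=QY$ with
\[
Q=r^{-2}\big(m^2+\tfrac34+2m\sigma_1\big)+\rho^2-1+2\rho^2E+\xi^2-\omega\sigma_1 .
\]
The quantity $|Y'|^2-Y\cdot QY$ has derivative $-Y\cdot Q'Y$. It tends to $0$ at the origin and, by \eqref{eq:asym}, to $2k/\pi$ at infinity. Therefore
\begin{equation}\label{eq:virial}
\int_0^\infty\frac{U\cdot N_mU}{r^3}\,r\,dr=\frac k\pi,\qquad N_m=m^2+\tfrac34+2m\sigma_1-r^3\rho\rho'(1+2E).
\end{equation}
The matrix $N_m$ does not depend on $k$ or $\xi$.

\smallskip
\textbf{Case 1: $|m|\ge M$.} Since $r^3\rho\rho'$ is bounded, we can fix $M$ so that $N_m\ge m^2/2$ for $|m|\ge M$. The claim follows from \eqref{eq:virial}.

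\smallskip
\textbf{Case 2: $2\le|m|<M$ and $p\le p_0$.} Now $N_m$ is bounded. Since $r^3\rho\rho'\to1$, we have $\be\cdot N_m\be\ge2$ for $r\ge R_0$, if $R_0$ is large and $p_0$ is small. For such $r$ it follows that $U\cdot N_mU\ge f^2-Cg^2$. By \eqref{eq:virial} and \eqref{eq:closed},
\[
X^2\le\frac k\pi+CR_0^{-2}X^2+C\int_0^{R_0}\frac{|U|^2}{r^3}\,r\,dr .
\]
Fix $R_0$ so that the second term on the right is at most $X^2/4$.

To treat the last term, let $R>R_0$ and $\psi=r^{-3/4}\chi(r/R)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then $\psi U$ lies in the form domain. Testing $\cH_mU=0$ with $\psi^2U$ and using Lemma \ref{lem:pos}, we find
\[
\|\psi U/r\|^2\le\|\psi'U\|^2+\omega\|\psi U\|^2\le\Big(\frac9{16}+4\omega R^2\Big)\|\psi U/r\|^2+CR^{-1/2}X^2 .
\]
If $\omega R^2\le\frac1{16}$, this gives
\[
\int_0^{R_0}\frac{|U|^2}{r^3}\,r\,dr\le R_0^{1/2}\|\psi U/r\|^2\lesssim(R_0/R)^{1/2}X^2 .
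\]
Choosing first $R$ large and then $p_0$ small, we obtain $X^2\lesssim k$.
\end{proof}

\subsection{Comparison with Bessel functions}
When $\nu_m^2>0$, let $\nu_m$ be the positive root and define
\begin{equation}\label{eq:gamma}
\gamma_m=\delta_m-\frac\pi2(|m|-\nu_m).
\end{equation}
This is the phase of $f$ relative to $J_{\nu_m}(kr)$.

\begin{prop}\label{prop:born}
Under the hypotheses of Proposition \ref{prop:apriori}, $\delta_m=-\frac{\pi\alpha}2\sgn m+O(p^2/|m|)$ modulo $\pi$.
\end{prop}

\begin{proof}
Increasing $M$ and decreasing $p_0$ if necessary, we have $\nu_m\ge\frac74$ and $\nu_m\simeq|m|$. By \eqref{eq:f} and \eqref{eq:wr},
\[
\sin\gamma_m=-\frac\pi2\int_0^\infty J_{\nu_m}(kr)F\,r\,dr .
\]
Since $|F|\lesssim r^{-4}|f|+|m|r^{-2}|g|$, formula \eqref{eq:WS} and Proposition \ref{prop:apriori} give
\[
|\sin\gamma_m|\lesssim\|r^{-5/2}J_{\nu_m}(kr)\|\big(\|r^{-3/2}f\|+|m|\,\|r^{1/2}g\|\big)\lesssim\frac{k^{3/2}}{m^2}\,|m|\sqrt k=\frac{k^2}{|m|}.
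\]
Finally $\nu_m^2=(m+\alpha)^2+O(p^2)$, so $\nu_m=|m|+\alpha\sgn m+O(p^2/|m|)$.
\end{proof}

\subsection{Comparison of neighboring modes}

\begin{prop}\label{prop:ladder}
For all $m,k,\xi$ we have $|\sin d_m|\lesssim(1+m^2)^{-1}$.
\end{prop}

\begin{proof}
It suffices to estimate $\sin(\delta_m-\delta_{m'})$ for $|m|\ge M$, where $m'=m+\epsilon$ and $\epsilon=\sgn m$. Put $\mu=|m+\alpha|$, so that $|m'+\alpha|=\mu+1$, and put $\Sigma=\sigma_1-\alpha$. Then
\[
\cH_m=-\Delta_r+\frac{\mu^2}{r^2}+\frac{2m}{r^2}\Sigma+\mathsf R,\qquad \mathsf R=q+2\rho^2E-\frac{\alpha^2}{r^2}+\xi^2-\omega\sigma_1 .
\]
The matrix $\mathsf R$ is independent of $m$, and $|\mathsf R'|\lesssim r^{-3}$. The operator $\mathsf A=\partial_r-\mu/r$ satisfies
\[
\mathsf A(-\Delta_r+\mu^2r^{-2})=(-\Delta_r+(\mu+1)^2r^{-2})\mathsf A .
\]
Hence
\[
\cH_{m'}\mathsf AU=\frac{2\epsilon}{r^2}\Sigma U'+\frac{4m-2\epsilon\mu}{r^3}\Sigma U-\mathsf R'U .
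\]
At infinity, $-k^{-1}\mathsf AU$ has the form \eqref{eq:asym} with $|m'|$ in place of $|m|$ and with phase $\delta_m$. By the equation for $U$, these asymptotics may be differentiated once. Write $\tilde U=U_{m'}=\tilde f\be+\tilde g\be^\perp$. Green's identity and \eqref{eq:wr} give
\begin{equation}\label{eq:ladder}
\frac{2k}\pi|\sin(\delta_m-\delta_{m'})|=\Big|\int_0^\infty\tilde U\cdot\cH_{m'}\mathsf AU\,r\,dr\Big| .
\end{equation}

We bound the three terms using Proposition \ref{prop:apriori} for $U$ and $\tilde U$. The term with $\mathsf R'$ contributes at most $C\|r^{-3/2}U\|\|r^{-3/2}\tilde U\|\lesssim k/m^2$. For the others, the key point is that $\be\cdot\Sigma\be=0$, so every product contains a closed-channel factor. Thus the second term contributes at most
\[
C|m|\big(\|r^{-3/2}\tilde U\|\|r^{-3/2}g\|+\|r^{-3/2}\tilde g\|\|r^{-3/2}U\|\big)\lesssim k/m^2 .
\]
In the first term,
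\[
\tilde U\cdot\Sigma U'=\cos2\tau\,(\tilde fg'+\tilde gf')-2\alpha\tilde gg' .
\]
We integrate the part containing $f'$ by parts. The first term then contributes at most
\[
C\|r^{-3/2}\tilde U\|\|r^{-1/2}g'\|+C\|r^{-3/2}f\|\big(\|r^{-1/2}\tilde g'\|+\|r^{-3/2}\tilde g\|\big)\lesssim k/m^2 .
\]
Inserting these bounds in \eqref{eq:ladder} finishes the proof.
\end{proof}

\section{The phase shifts in the resonant modes}\label{sec:res}
In this section $|m|\le1$, $p$ is small, and $k\ge p^2$. Here we use pointwise bounds, starting with the closed channel.

\begin{lemma}\label{lem:max}
Let $\Lambda>0$ satisfy $|\Lambda'|\le3\Lambda/(1+r)$, and let $f\be+g\be^\perp$ be a bounded solution of $\cH_mU=0$ with $|f|\le N\Lambda$. Then $|g|\lesssim N\Lambda\jr^{-2}$. If $m=0$, then $|g|\lesssim pN\Lambda\jr^{-2}$.
\end{lemma}

\begin{proof}
Fix $r_0>0$ and let $\phi=\cosh(\varepsilon(r-r_0))$. If $\varepsilon$ is a small absolute constant, then \eqref{eq:cm} gives
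\[
(-\Delta_r+c_m)\phi\ge\tfrac12c_*(1+r^{-2})\phi,\qquad(-\Delta_r+c_m)r^{-\varepsilon}\ge0 .
\]
Let $H=N\Lambda(r_0)\langle r_0\rangle^{-2}$, multiplied by $p$ if $m=0$. The hypothesis on $\Lambda$ gives $|b_mf|\lesssim H(1+r^{-2})\phi$. Hence, for a large absolute constant $C$ and any $\varepsilon'>0$, the functions $CH\phi+\varepsilon'r^{-\varepsilon}\pm g$ are supersolutions of $-\Delta_r+c_m$. They tend to $+\infty$ at both ends, so they are nonnegative. Evaluate at $r_0$ and let $\varepsilon'\to0$.
\end{proof}

\subsection{The mode $m=0$}

\begin{prop}\label{prop:zero}
We have $|\sin\delta_0|\lesssim p^2\log^2p$.
\end{prop}

\begin{proof}
Let $\Lambda=(1+kr)^{-1/2}$ and $N=\sup|f|/\Lambda<\infty$. Equation \eqref{eq:f} can be written as
\[
(-\Delta_r+q-k^2)f=F_0:=2\eta\sin^2\tau\,f+\alpha\eta g,
\]
and $|F_0|\lesssim p^2N\Lambda\jr^{-2}$ by Lemma \ref{lem:max}. The function $h=f/\rho$ is bounded and satisfies
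\[
(r\rho^2h')'=-r\rho(k^2f+F_0).
\]
Integrating from $0$ gives $|h'|\lesssim p^2N\jr\Lambda$. Consequently
\[
\Delta_rh+k^2h=G:=-2\frac{\rho'}\rho h'-\frac{F_0}\rho,\qquad|G|\lesssim\frac{p^2N\Lambda}{r\jr}.
\]
By variation of constants,
\[
h(r)=h(0)J_0(kr)+\frac\pi2\int_0^r\big(Y_0(kr)J_0(kr')-J_0(kr)Y_0(kr')\big)G(r')\,r'\,dr' .
\]
The kernel is $O\big(\Lambda(r)\Lambda(r')(1+\log_+\frac1{kr'})\big)$. Since $k\ge p^2$, it follows that
\[
|h-h(0)J_0(kr)|\lesssim\varepsilon N\Lambda,\qquad\varepsilon=p^2\log^2p .
\]
As $|f|\le|h|$, this gives $N\lesssim|h(0)|$ for small $p$. Letting $r\to\infty$ and comparing with \eqref{eq:asym}, we get $\cos\delta_0=h(0)(1+O(\varepsilon))$ and $|\sin\delta_0|\lesssim\varepsilon|h(0)|$. The claim follows.
\end{proof}

\subsection{The modes $m=\pm1$}

\begin{prop}\label{prop:one}
For $m=\pm1$, uniformly in $k\ge p^2$,
\[
\tan\gamma_m=m\,\frac{\pi k^2}{2\omega}\,(1+o(1))\qquad\text{as }p\to0 .
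\]
\end{prop}

\begin{proof}
Set $\nu=\nu_m=1+m\alpha+O(p^2)$, and
\[
j(r)=\frac{2p}kJ_\nu(kr),\qquad y(r)=-\frac{\pi k}2Y_\nu(kr),\qquad\Lambda(r)=\frac1{1+r}+\frac{p(1+r)}{(1+kr)^{3/2}} .
\]
Then $W(y,j)=2p$. Since $k\ge p^2$, we have $(kr)^{\nu-1}=1+o(1)$ uniformly for $1\le r\le1/k$. Hence, for $r\ge1$,
\[
|j|\lesssim\frac{pr}{(1+kr)^{3/2}}\lesssim\Lambda,\qquad|y|\lesssim\frac{(1+kr)^{1/2}}r\lesssim\Lambda .
\]
Uniformly for $1\le r\le p^{-1/2}$, the functions $j,j',y,y'$ are asymptotic to $pr,\,p,\,r^{-1},\,-r^{-2}$, respectively.

Let $Z=(u,v)=f\be+g\be^\perp$ be the positive multiple of $U_m$ for which $\sup|f|/\Lambda=1$. By Lemma \ref{lem:max}, $|g|\lesssim\Lambda\jr^{-2}$. Thus $|F|\lesssim r^{-4}\Lambda$ for $r\ge1$ in \eqref{eq:f}.

\smallskip
\textbf{Step 1: Variation of constants.} Let $A=W(y,f)/(2p)$ and $B=W(f,j)/(2p)$. Then
\[
f=Aj+By,\qquad f'=Aj'+By',\qquad A'=\frac{ryF}{2p},\qquad B'=-\frac{rjF}{2p}.
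\]
For $r\ge1$ we get $|A'|\lesssim p^{-1}r^{-5}+r^{-3}$ and $|B'|\lesssim r^{-3}+pr^{-1}(1+kr)^{-3}$. So $A$ and $B$ have limits $A_\infty$ and $B_\infty$, and
\begin{equation}\label{eq:AB}
|A-A_\infty|\lesssim p^{-1}r^{-4}+r^{-2},\qquad|B-B_\infty|\lesssim r^{-2}+p|\log p| .
\end{equation}
Therefore
\begin{equation}\label{eq:rep}
|f-A_\infty j-B_\infty y|\lesssim(r^{-2}+p|\log p|)\Lambda,\qquad r\ge1 .
\end{equation}
Letting $r\to\infty$ in $|f|\le\Lambda$ gives $|A_\infty|\lesssim1$. Taking $r=1$ in \eqref{eq:rep} then gives $|B_\infty|\lesssim1$. By \eqref{eq:gamma}, $(\cos\gamma_m,\sin\gamma_m)$ is a positive multiple of $(2pA_\infty/k,\ \pi kB_\infty/2)$. Since $\omega/p\to\sqrt2$, it suffices to prove that $B_\infty/A_\infty\to\sqrt2\,m$.

\smallskip
\textbf{Step 2: The limit in the core.} Take any sequence of parameters with $p\to0$. Along a subsequence, $A_\infty\to A_*$ and $B_\infty\to B_*$. Also $Z$ converges in $C^1_{\rm loc}(0,\infty)$ to a solution of $\cB_mZ_*=0$ with $|Z_*|\lesssim\jr^{-1}$. By the continuity of $\cR$, the convergence is uniform on each interval $[0,R]$. Lemma \ref{lem:pos} gives $Z_*=\beta\Theta$ for some $\beta\in\R$.

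Since $\be\to(0,1)$, the limit of $f$ is $-m\beta\rho/r$. By \eqref{eq:rep} this limit is $B_*/r+O(r^{-3})$. Hence $B_*=-m\beta$.

\smallskip
\textbf{Step 3: The amplitude of the translation mode.} Let $R=p^{-1/2}$. Since $\cB_m\Theta=0$ and $\cH_mZ=0$,
\begin{equation}\label{eq:green}
W(\Theta,Z)(R)=\int_0^R\Theta\cdot(\xi^2-\omega\sigma_1)Z\,r\,dr .
\end{equation}
On $[0,R+1]$ we have $\Lambda\lesssim\jr^{-1}$. So $|v|\lesssim\jr^{-1}$ and $|u|\lesssim p|f|+|g|\lesssim\jr^{-3}$, whence $|\Theta\cdot\sigma_1Z|\lesssim\jr^{-4}$. Moreover
\[
\int_0^\infty\Theta\cdot\sigma_1\Theta\,r\,dr=-2m\int_0^\infty\rho\rho'\,dr=-m .
\]
The term with $\xi^2$ in \eqref{eq:green} is $O(p^2\log R)$. By dominated convergence, the right side of \eqref{eq:green} is
\[
\omega(m\beta+o(1))+o(p)=-\sqrt2\,pB_*+o(p).
\]

For the left side, \eqref{eq:AB} shows that $A(R)\to A_*$ and that $B(R)$ is bounded. So $f=O(R^{-1})$ and $f'=O(R^{-2})$ at $r=R$. Equation \eqref{eq:g} on $[R-1,R+1]$ gives $g,g'=O(R^{-3})$. Since $u=f\sin\tau+g\cos\tau$ and $v=f\cos\tau-g\sin\tau$, at $r=R$ we have
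\[
u,\,u'=O(R^{-3}),\qquad v=f+O(R^{-5}),\qquad v'=f'+O(R^{-5}).
\]
Also $\rho/r=y(1+o(1))$ and $(\rho/r)'=y'(1+o(1))$ there. Thus, at $r=R$,
\[
W(\Theta,Z)=W(\rho',u)-mW(\rho/r,v)=-mW(y,f)+o(R^{-2})=-2mpA_*+o(p).
\]
Comparing the two sides gives $B_*=\sqrt2\,mA_*$.

\smallskip
\textbf{Step 4: $A_*\ne0$.} Suppose that $A_*=0$. Then $B_*=\beta=0$. By \eqref{eq:rep}, there is a fixed $R_1$ such that $|f|\le\Lambda/2$ on $[R_1,\infty)$ far along the sequence. By Step 2, $f\to0$ uniformly on $[0,R_1]$, where $\Lambda\ge(1+R_1)^{-1}$. This contradicts $\sup|f|/\Lambda=1$.

Every sequence therefore has a subsequence along which $B_\infty/A_\infty\to\sqrt2\,m$. This proves the proposition.
\end{proof}

\section{The scattering operator and the momentum transfer}\label{sec:scat}
In this section we prove Theorem \ref{thm:scat}. Part (i) is Proposition \ref{prop:ladder}. Fix $\xi$, write $\cB_\xi=\cB+\xi^2\ge0$ and $\cE(U)=\langle U,\cB_\xi U\rangle$, and let $\|\cdot\|$ denote the norm of $L^2(\R^2)$.

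\subsection{Proof of part (ii)}
\textbf{Step 1: Finitely many modes.} Suppose first that only finitely many $a_m$ are nonzero, and that each is continuous with compact support avoiding $\cZ_m$. Such packets are dense, by Lemma \ref{lem:phase}. Define
\[
U_a(t)=\sum_mi^{|m|}e^{im\theta}\int_0^\infty e^{-i\omega t}\alpha^{-1/2}a_m(k)\,e^{i\delta_m}U_m(r)\,k\,dk .
\]
The free wave $U^0_a$ is given by the same formula with $J_{|m|}(kr)\be$ in place of $e^{i\delta_m}U_m$. With $\vartheta=kr-\frac{\pi|m|}2-\frac\pi4$, we have
\[
e^{i\delta_m}U_m=\frac{e^{-i\vartheta}+e^{2i\delta_m}e^{i\vartheta}}{\sqrt{2\pi kr}}\,\be+O(r^{-1/2}\jr^{-1})
\]
for all $r>0$, uniformly on the support of $a_m$. The same holds for $J_{|m|}(kr)\be$ with $\delta_m=0$.

The remainders are bounded in $L^2(r\,dr)$. By the Riemann--Lebesgue lemma for vector-valued functions, their contribution tends to zero in $L^2$ as $|t|\to\infty$. For $\phi\in C_c(0,\infty)$, the functions
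\[
r\longmapsto\int e^{\pm ikr-i\omega t}\phi(k)\,dk
\]
are bounded in $L^2((0,\infty),dr)$ by Plancherel's theorem. They tend to zero in this space as $t\to\mp\infty$. For smooth $\phi$ this follows by integrating by parts, since $\partial_k\omega>0$, and in general it follows by density. Hence $U_a(t)\in L^2$, and
\begin{equation}\label{eq:limits}
\lim_{t\to-\infty}\|U_a-U_a^0\|=0,\qquad\lim_{t\to+\infty}\|U_a-U^0_{Sa}\|=0 .
\end{equation}
Moreover
\begin{equation}\label{eq:inter}
i\partial_tU_a=U_{\omega a},\qquad\cB_\xi U_a=\sigma_1U_{\omega a}.
\end{equation}
After conjugation by $\sG$, the second identity holds in distributions on $\R^2$. Thus $U_a(t)\in\cD$, and $U_a$ solves \eqref{eq:lin}.

\smallskip
\textbf{Step 2: Uniform bounds.} The pairing $\langle U_a,\sigma_1U_b\rangle$ is conserved, so it equals $\langle a,b\rangle$ by \eqref{eq:limits}. Hence $\cE(U_a)=\|\omega^{1/2}a\|^2$ by \eqref{eq:inter}. The only term of $\cB$ that does not commute with $\sigma_1$ is $2\rho^2E$, so $\cE(\sigma_1U)\le\cE(U)+2\|U\|^2$. The Cauchy--Schwarz inequality for the nonnegative form $\cE$ now gives
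\[
\|U_a\|^2=\langle\sigma_1U_a,\cB_\xi U_{a/\omega}\rangle\le\big(\|\omega^{1/2}a\|^2+2\|U_a\|^2\big)^{1/2}\|\omega^{-1/2}a\| .
\]
Together with \eqref{eq:inter}, this shows that
\[
\sup_t\|\sG U_a(t)\|_{H^2}\le C\|a\|,
\]
where $C$ depends only on $\xi$ and on an annulus containing the support of $a$. By density, $U_a$ is defined for all packets, and \eqref{eq:limits} and \eqref{eq:inter} persist.

For uniqueness, let $U$ be a solution in the stated class that tends to $0$ in $L^2$ as $t\to-\infty$. Its energy is conserved and bounded by $\|U\|\|\cB_\xi U\|$, so it vanishes. Then $\cB_\xi U=0$. Hence $U$ is independent of $t$, and $U=0$.

\smallskip
\textbf{Step 3: The momentum.} Let $\chi\in C_c^\infty(\R^2)$ equal $1$ near the origin, and put $\tilde U=\sG(1-\chi)U_a^0$. As $t\to-\infty$, $U_a^0$ tends to zero weakly in $H^2$, and hence strongly in $H^1_{\rm loc}$. So $\sG U_a-\tilde U$ tends to zero in $L^2$. It is bounded in $H^2$, and therefore tends to zero in $H^1$. Since $|\nabla\sG|=1/r$, we also have $\|\nabla\tilde U-\sG\nabla U^0_a\|\to0$. It follows that
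\[
\lim_{t\to-\infty}\bP(U_a)=\langle\sigma_1U_a^0,-i\nabla U_a^0\rangle=\int\bk\,|a|^2\,d\bk .
\]
The same argument applies to $Sa$ as $t\to+\infty$. \qed

\subsection{Proof of part (iii)}
Identify $\R^2$ with $\mathbb C$, so that $\bk=ke^{i\varphi}$ and $\bk\times\hat z=-i\bk$. By part (ii),
\begin{equation}\label{eq:Pi}
\Pi(a^\ell)=2\pi\int_0^\infty\sum_m\big(1-e^{2id_m}\big)\,a^\ell_m(k)\,\overline{a^\ell_{m+1}(k)}\,k^2\,dk .
\end{equation}
On the half circle $\{|\bk|=k,\ k_1>0\}$ we have $d\varphi=dk_2/k_1$. Thus
\[
a^\ell_m(k)=\frac1{2\pi}\int e^{-i\ell k_2}\,a\,e^{-im\varphi}\,\frac{dk_2}{k_1}
\]
is a Fourier transform in $k_2$. By Plancherel's theorem, for all $m,n\in\Z$,
\[
2\pi\int_\R a^\ell_m\,\overline{a^\ell_n}\,d\ell=\int|a|^2e^{i(n-m)\varphi}\,\frac{d\varphi}{k_1}.
\]
For $n=m$ the right side is independent of $m$. By part (i), $\sum_m|1-e^{2id_m}|\le C$. So the integral of \eqref{eq:Pi} in $\ell$ converges absolutely, and Fubini's theorem applies. Taking $n=m+1$ and using
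\[
\sum_m\big(1-e^{2id_m}\big)=k(\sigma_\parallel-i\sigma_\perp),
\]
we obtain \eqref{eq:impact}. \qed

\section{Proof of the force law}\label{sec:force}
In this section we sum the phase shifts, and then integrate against the thermal distribution.

\subsection{Proof of Theorem \ref{thm:low}}
The expansions for $m=0$ and $|m|\ge2$ are Propositions \ref{prop:zero} and \ref{prop:born}. For $m=\pm1$ we combine \eqref{eq:gamma} and Proposition \ref{prop:one} with
\[
\nu_m=1+m\alpha+O(p^2),\qquad \frac{k^2}\omega=\frac{s\alpha}2\,(1+o(1)).
\]
Choose the representatives of $\delta_m$ given by these expansions. Then
\[
d_{-1},\,d_0=\frac{\pi\alpha}2\Big(1-\frac s2\Big)+o(p),\qquad d_{-2},\,d_1=\frac{\pi\alpha}2\cdot\frac s2+o(p),
\]
and $d_m=O(p^2/|m|)$ for all other $m$. The series $\sum d_m$ telescopes to $\pi\alpha$ exactly. Since $\sin2d=2d-\frac43d^3+O(d^5)$, we get
\begin{align*}
k\sigma_\perp&=2\pi\alpha-\frac83\Big(\frac{\pi\alpha}2\Big)^3\Big(\big(1-\tfrac s2\big)^3+\big(\tfrac s2\big)^3\Big)+o(p^3),\\
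k\sigma_\parallel&=4\Big(\frac{\pi\alpha}2\Big)^2\Big(\big(1-\tfrac s2\big)^2+\big(\tfrac s2\big)^2\Big)+o(p^2).
\end{align*}
Multiplying by $v_g/k=2/\alpha$ gives \eqref{eq:perp} and \eqref{eq:par}. \qed

\subsection{Proof of Theorem \ref{thm:force}}
The cross sections are measurable by Lemma \ref{lem:phase}. By Theorem \ref{thm:scat}(i),
\begin{equation}\label{eq:crude}
v_g(|\sigma_\perp|+\sigma_\parallel)\lesssim\alpha^{-1}\lesssim1+p^{-1}\qquad\text{for all }k,\xi .
\end{equation}
Write $k=p\sin\vartheta$ with $\vartheta\in(0,\pi)$, so that $s=\sin^2\vartheta$, and put $\lambda=\sqrt2\,p/T$. For fixed $\lambda$, both $\omega/T$ and $\alpha/T$ tend to $\lambda$ as $T\to0$, and always $\omega/T\ge\lambda$. Therefore, in the variables $(\lambda,\vartheta)$, the density of the probability measure $\mu_T/\rn$ converges pointwise to
\begin{equation}\label{eq:measure}
\frac{\lambda^4e^\lambda}{24\,\zeta(4)(e^\lambda-1)^2}\cdot\frac34\sin^3\vartheta .
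\end{equation}
For small $T$ it is bounded by a constant times \eqref{eq:measure}.

Fix a small $p_1>0$. By \eqref{eq:crude}, the region $p>p_1$ contributes $O(e^{-c/T})$ to $D_\perp/\rn$ and $D_\parallel/\rn$, for some $c>0$. The grazing region $k<p^2$, $p\le p_1$ has angular weight $O(p^4)$ for each $p$, so it contributes $O(T^3)$. Both regions also have measure $O(T^3)$ for $\mu_T/\rn$.

On the remaining region, Theorem \ref{thm:low} applies. It shows that
\[
T^{-2}\Big(1-\frac{v_g\sigma_\perp}\kappa\Big)\longrightarrow\frac{\pi^2\lambda^2}6\big(1-\tfrac32s+\tfrac34s^2\big),\qquad
T^{-1}\,\frac{v_g\sigma_\parallel}\kappa\longrightarrow\frac{\pi\lambda}2\big(1-s+\tfrac12s^2\big)
\]
pointwise, with the dominating functions $C\lambda^2$ and $C\lambda$. Under \eqref{eq:measure} the variables $\lambda$ and $s$ are independent, and the means of $s,\,s^2,\,\lambda,\,\lambda^2$ are
\[
\frac45,\qquad\frac{24}{35},\qquad\frac{5\zeta(5)}{\zeta(4)},\qquad\frac{30\zeta(6)}{\zeta(4)}=\frac{20\pi^2}7 .
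\]
Dominated convergence now gives
\begin{align*}
T^{-2}\Big(1-\frac{D_\perp}{\kappa\rn}\Big)&\longrightarrow\frac{\pi^2}6\cdot\frac{20\pi^2}7\cdot\frac{11}{35}=\frac{22\pi^4}{147},\\
T^{-1}\,\frac{D_\parallel}{\kappa\rn}&\longrightarrow\frac\pi2\cdot\frac{5\zeta(5)}{\zeta(4)}\cdot\frac{19}{35}=\frac{19\pi\zeta(5)}{14\,\zeta(4)} .
\end{align*}
This completes the proof. \qed

\appendix
\section{A lower bound for the profile}\label{sec:app}
The following standard comparison argument gives the positivity of the closed channel used in \eqref{eq:cm}.

\begin{lemma}\label{lem:app}
We have $\rho^2\ge r^2/(r^2+4)$. Consequently $r^{-2}+3\rho^2-1\ge c_*(1+r^{-2})$ for some $c_*>0$.
\end{lemma}

\begin{proof}
The function $\phi=r/\sqrt{r^2+4}$ satisfies
\[
\Delta_r\phi-\frac\phi{r^2}+(1-\phi^2)\phi=\frac{3r^2}{(r^2+4)^2}\,\phi\ge0 .
\]
The quotient $h=\phi/\rho$ is smooth on $[0,\infty)$, tends to $1$ at infinity, and satisfies $(r\rho^2h')'\ge r\rho^4h(h^2-1)$. Suppose that it has a maximum greater than $1$ at some $r_0\ge0$. Then $r\rho^2h'$ vanishes at $r_0$ and is strictly increasing just to the right of $r_0$. So $h$ increases there, which is a contradiction. Hence $\rho\ge\phi$, and
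\[
r^{-2}+3\rho^2-1\ge\frac{2r^4-3r^2+4}{r^2(r^2+4)}\gtrsim1+r^{-2}. \qedhere
\]
\end{proof}

\end{document}
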